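# Thermodynamics bounds the decay of the spectral form factor at typical temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inflection exponent $\eta$ measures the early-time decay of the spectral form factor (SFF). It has been proposed that $\eta\le\pi/(2\hbar\beta)$, with a conjectured extra factor of system size for many-body systems [Martinez-Azcona & Chenu, Quantum (2022)]. Both statements fail for Heisenberg dimers. We prove a replacement that holds for every Hamiltonian. Up to times $L\hbar\beta_0$, the exponent is at most $Kd/(\hbar\beta)$, except for a fraction $O(L/K)$ of the inverse temperatures in $[\beta_0,2\beta_0]$. Here $d$ is an equilibrium quantity, at most $N\ln 2$ for $N$ qubits with arbitrary interactions. The dependence on $d$ and $K$ is optimal, and the time window cannot be removed. The maximal decay rate obeys a different law, $d\sqrt{\ln d}/(\hbar\beta)$, which independent qutrits attain. Under the hypothesis used in the original derivation, we also sharpen the bound at fixed temperature.

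## 1 Introduction

Does temperature limit how quickly a many-body state departs from itself? Quantum speed limits control this departure through the energy variance [1], and they apply to the spectral form factor (SFF) because it is a survival probability [2]. They lose their force once this probability is exponentially small in the system size.

A second family of bounds comes from analyticity in complex time, following the bound on chaos [3]. Martinez-Azcona and Chenu [4] introduced the logarithmic decay rate $\eta$ of the SFF at the first inflection point of its logarithm. They argued that $\eta\le\pi/(2\hbar\beta)$, and conjectured that for extensive systems this holds after dividing $\eta$ by the system size. Their derivation requires an auxiliary function to have modulus at most one on a strip. Since then, Vikram, Shou and Galitski [5] have bounded the value of the SFF from below outside a set of exceptional times. Qi, Milekhin and Delacrétaz [6] have bounded decay rates of two-point functions under a positivity condition. To our knowledge, no Planckian bound on $\eta$ has been proved for general Hamiltonians.

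Here we prove one. The obstacles are the complex zeros of the partition function, or Fisher zeros, which are known to produce dynamical phase transitions [7] and dips of the SFF [8]. They make $\eta$ diverge at some temperatures. We show that thermodynamics limits how many temperatures they can affect.

Section 2 derives the bound, together with one on the maximal rate and a sharpened form of the conditional bound of [4]. Section 3 gives three examples that test their optimality. Section 4 compares them with earlier results.

## 2 A bound on the decay at typical temperatures

### 2.1 Early-time decay and its two exponents

Let $H\neq0$ have ground energy zero, and let $Z(s)=\mathrm{Tr}\,e^{-sH}$ converge for $\mathrm{Re}\,s>0$. Nothing else is assumed. The SFF and its decay rate are

$$S_{\beta,t}=\left|\frac{Z(\beta+it/\hbar)}{Z(\beta)}\right|^2,\qquad \gamma_{\beta,t}=-\partial_t\ln S_{\beta,t}.\tag{1}$$

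The rate starts at zero and initially grows. Let $[0,t_0)$ be the longest interval on which $S>0$ and $\gamma$ is non-decreasing. The inflection exponent is $\eta=\sup_{0\le t<t_0}\gamma$.

Fix an inverse temperature $\beta_0$ and a time window $t_*=L\hbar\beta_0$, with any $L\ge1$. Define

$$\eta_*=\sup_{0\le t<\min(t_0,t_*)}\gamma_{\beta,t},\qquad \eta_{\max}=\sup_{0\le t\le t_*}|\gamma_{\beta,t}|.\tag{2}$$

Thus $\eta_*=\eta$ whenever the inflection occurs within the window. Reference [4] identifies the inflection exponent with the maximal rate, but we will find that they scale differently.

The role of system size is played by the equilibrium quantity

$$d=\ln\frac{Z(\beta_0/2)}{Z\big((L+\tfrac12)\beta_0\big)}.\tag{3}$$

We write $\Pr[\,\cdot\,]$ for the fraction of $\beta\in[\beta_0,2\beta_0]$ at which a statement holds. The letters $c,C$ denote positive numerical constants that may change between lines. Derivations use $\hbar=1$.

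### 2.2 Bound on the inflection exponent

Take $\beta_0/2$ as the unit of time and put $s=\beta+it$. The region of interest is $2\le\beta\le4$, $|t|\le2L$. Appendix A shows that in this region

$$\tfrac12\gamma=V_P+v,\qquad V_P(s)=\sum_{\rho\in P}k(\rho-s),\qquad k(\zeta)=\frac{\mathrm{Im}\,\zeta}{|\zeta|^2}.\tag{4}$$

Here $P$ is a family of $n$ Fisher zeros, counted with multiplicity and symmetric under conjugation. Their number and the smooth background $v$ satisfy

$$n,\ |v|,\ |\partial_tv|\ \le\ B,\qquad B=CLd.\tag{5}$$

The function $V_P$ is one component of the planar electric field of $n$ equal charges. We must estimate how many vertical lines meet a point where this field is large. For general charges the answer carries a factor $\sqrt{\ln n}$ [9]. Before the inflection time, however, the field rises almost monotonically along the line. The following lemma, proved in App. B, shows that this removes the logarithm.

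**Lemma.** *There are numerical constants $\delta,M>0$ with the following property. Let $P$ be any family of $n$ points in $\mathbb C$, let $\lambda,\ell>0$, and let $E$ be a subset of a real interval of length $\ell$. Suppose that each $x\in E$ is the real part of a point $z$ such that the segment $[z-i\ell,z]$ avoids $P$ and*

$$V_P(z)\ge\lambda,\qquad \partial_tV_P\ge-\delta\lambda/\ell\ \text{ on }[z-i\ell,z].\tag{6}$$

*Then $E$ has outer measure $|E|\le Mn/\lambda$.*

We apply it to the set of $\beta\in[2,4]$ with $\eta_*>4\lambda$, and show that this set has measure at most $CB/\lambda$. This is trivial unless $B\le\delta\lambda/8$, which we therefore assume.

For each such $\beta$, Eqs. (4) and (5) provide a point $z=\beta+it$, with $t>0$, such that $[\beta,z]$ contains no zero and

$$V_P(z)\ge\lambda,\qquad \partial_tV_P\ge-\delta\lambda/8\ \text{ on }[\beta,z].\tag{7}$$

For the points with $t\ge1$, the Lemma with $\ell=1$ applies on $[2,3]$ and on $[3,4]$. It gives measure at most $2Mn/\lambda$. The points with $t<1$ give measure at most $Cn/\lambda$, as shown in App. B.3.

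Taking $\lambda=Kd/16$ and restoring units, we obtain, for every $K>0$,

$$\boxed{\ \Pr\left[\eta_*>K\,\frac{d}{\hbar\beta}\right]\le\frac{CL}{K}\ }\tag{8}$$

Equation (8) is the central result of this work. Its constant is independent of $H$, $\beta_0$ and $L$. The extensive scaling conjectured in [4] therefore holds for every system, within the time window and outside an arbitrarily small fraction of temperatures.

### 2.3 Bound on the maximal rate

After the inflection time, monotonicity is lost. We then use the theorem of Anderson and Eiderman ([9]; see also [10, Example 4.2]). For any $n$ points, the set where $|\sum_\rho(s-\rho)^{-1}|>\lambda$ can be covered by disks whose radii sum to at most $Cn\sqrt{\ln(2+n)}/\lambda$.

If $\lambda\ge B$ and $|\gamma|>4\lambda$, then $|V_P|>\lambda$, so $s$ lies in one of these disks. We project the disks on the $\beta$ axis and again take $\lambda=Kd/16$. The case $\lambda<B$ is trivial as before, and we find

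$$\Pr\left[\eta_{\max}>K\,\frac{d}{\hbar\beta}\right]\le\frac{CL\sqrt{\ln(2+Ld)}}{K}.\tag{9}$$

Section 3.2 shows that the square root is necessary.

### 2.4 Bound at a fixed temperature

A bound at one prescribed $\beta$ needs a further hypothesis. Let $S(z)=Z(\beta+iz)Z(\beta-iz)/Z(\beta)^2$. The hypothesis used in [4] is

$$\left|1-\frac{S(t+i\tau)}{S(i\tau)}\right|\le1\qquad(t\in\mathbb R,\ |\tau|<a),\tag{10}$$

where $a$ equals $\hbar\beta$, or $\hbar\beta$ divided by the system size. The function inside the modulus vanishes on the whole imaginary axis without vanishing identically. It is therefore not holomorphic, and the Schwarz–Pick theorem does not apply to it. A different argument gives a stronger conclusion.

Condition (10) implies $\mathrm{Re}\,S\ge0$ on the strip, and hence $\mathrm{Re}\,S>0$ by the minimum principle. So $G=1/S$ is holomorphic with positive real part. Put $\kappa=\pi/(2a)$. For real $t$, the function

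$$\frac{G(t+2\kappa^{-1}\mathrm{artanh}\,\zeta)}{G(t)}=1+\frac{2G'(t)}{\kappa G(t)}\zeta+\frac{2G''(t)}{\kappa^2G(t)}\zeta^2+\dots$$

has positive real part on the unit disk. Carathéodory's inequality bounds its Taylor coefficients by 2, so $G''\le\kappa^2G$ on the real line. Variation of constants then gives, for all real $h$,

$$1\le G(t+h)\le G(t)\cosh\kappa h+\kappa^{-1}G'(t)\sinh\kappa h.$$

Minimizing over $h$ yields $G^2-G'^2/\kappa^2\ge1$. Setting $t=0$ instead yields $G(h)\le\cosh\kappa h$. Therefore

$$|\gamma_{\beta,t}|\le\frac{\pi}{2a}\sqrt{1-S_{\beta,t}^2}\le\frac{\pi}{2a}\tanh\frac{\pi|t|}{2a}.\tag{11}$$

This is strictly below the value $\pi/(2a)$ of [4] at every time.

The argument also applies to continuous densities of states, and among these it is sharp. The density $\exp(-e^{-2\beta E})$ on $\mathbb R$ has $Z(s)=\Gamma(s/2\beta)/2\beta$ and $S=1/\cosh(\pi t/2\beta)$. It satisfies (10) with $a=\beta$ and gives equality throughout (11).

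### 2.5 An interpretation of the extensive parameter

The quantity $d$ is the integral of the mean energy $\langle H\rangle_\beta$ from $\beta_0/2$ to $(L+\frac12)\beta_0$. It can be replaced in (8) and (9) by any upper bound.

Since $Z\ge1$ on the positive axis, $d$ is at most the logarithm of the Hilbert space dimension. For $N$ qubits, whatever the range and strength of their interactions,

$$\Pr\left[\eta_*>K\,\frac{N}{\hbar\beta}\right]\le\frac{CL}{K}.\tag{12}$$

If the heat capacity is at most $Nk_B$ for $\beta\ge\beta_0/2$, then $\langle H\rangle_\beta\le N/\beta$ there, and $d\le N\ln(2L+1)$. This covers $N$ oscillators and the Calogero–Sutherland model.

At high temperature a spin system may inflect at a time much longer than $\hbar\beta$. If the spectrum has finite width $W$, the same proof with a different half-plane (App. A) gives

$$\Pr\left[\eta_*>K\,\frac{Wt_*/\hbar}{\hbar\beta}\right]\le\frac CK.\tag{13}$$

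For $W\le NJ$ and $t_*$ of order $\hbar/J$, the scale is again $N/(\hbar\beta)$, however large $L$ is.

## 3 Examples

We consider three systems. They show in turn that the exceptional temperatures, the logarithm in (9), and the time window are all needed.

### 3.1 Exceptional temperatures: Heisenberg dimers

Take $N$ independent antiferromagnetic spin-½ dimers with singlet–triplet gap $J$, so that $Z=(1+3e^{-Js})^N$. With $\xi=\beta J-\ln3$,

$$S=\left(\frac{\cosh\xi+\cos Jt}{\cosh\xi+1}\right)^N,\qquad \dot\gamma=NJ^2\frac{1+\cosh\xi\cos Jt}{(\cosh\xi+\cos Jt)^2}.$$

The inflection occurs at $\cos Jt_0=-1/\cosh\xi$, where

$$\eta=\frac{NJ}{\hbar\,|\sinh(\beta J-\ln3)|}.\tag{14}$$

This diverges as $\beta J\to\ln3$, already for one dimer. So the unconditional bound and the extensive conjecture of [4] both fail, even if $\pi/2$ is replaced by any other constant.

Now choose $\beta_0J=\frac23\ln3$ and $L=5$. Then $t_0\le\pi/J<t_*$, and $\eta\ge N/(2|\beta-\frac32\beta_0|)$ on $[\beta_0,2\beta_0]$. Since $d\le N\ln4$,

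$$\Pr\left[\eta_*>K\,\frac{d}{\hbar\beta}\right]\ge\frac1{K\ln4}\qquad(K\ge1).$$

For this window, (8) is thus attained up to a constant for all $N$ and all $K\ge1$.

### 3.2 Super-extensive decay: independent qutrits

The polynomial $1+x^2+x^3$ has exactly one real root, which lies below $-1$. Its other roots are therefore non-real and inside the unit disk. Write one of them as $x_*=e^{-\rho_*}$, with $\mathrm{Re}\,\rho_*>0$ and $\mathrm{Im}\,\rho_*>0$. Then $\rho_*$ is a zero of the qutrit partition function $1+e^{-E_1s}+e^{-E_2s}$ at $(E_1,E_2)=(2,3)$.

The numbers $x_*^2$ and $x_*^3$ are linearly independent over $\mathbb R$. Hence this zero is simple, and the implicit function theorem lets us move it to any point $\rho$ of a small disk $D$ around $\rho_*$ by adjusting the real energies $E_1,E_2$. If $D$ is small enough, the logarithmic derivative of the qutrit partition function is $(s-\rho)^{-1}+O(1)$, uniformly for $s,\rho\in D$.

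Set $\beta_0=\frac23\mathrm{Re}\,\rho_*$ and fix $L$ so that $D$ lies within the window. Any family $P$ of $N$ points in $D$ is then realized by $N$ independent qutrits, with $\gamma=2V_P+O(N)$ on $D$ and $d\le N\ln3$.

Appendix C constructs, for large $N=4^g$, a family with $V_P\ge cN\sqrt{\ln N}$ on a set whose projection on the $\beta$ axis has measure at least $c$. Consequently

$$\Pr\left[\eta_{\max}\ge c\,\frac{N\sqrt{\ln N}}{\hbar\beta}\right]\ge c.\tag{15}$$

This matches (9). Even without interactions, the maximal rate can be super-extensive at a fixed fraction of temperatures. By (12), the exponent $\eta_*$ cannot.

### 3.3 Late inflection: a degenerate ladder

Fix an integer $m>5$. For small $\sigma>0$, put $R=1+\sigma/4$ and

$$p(x)=\frac{(1+x)^m}{(1+\sigma+x)^{m-5}}\left(1+\frac{\sigma^4}{1-x/R}\right).$$

Implied constants in this subsection may depend on $m$.

We first check that $p$ has positive Taylor coefficients. The first factor equals $\sum_j\binom mj(-\sigma)^j(1+\sigma+x)^{5-j}$. The terms with $j\le5$ form a quintic tending to $(1+x)^5$ as $\sigma\to0$. The others are $O(\sigma^5)$ on $|x|=1+\sigma/2$. By Cauchy's estimate, the coefficients of this factor satisfy $a_0\to1$ and $a_l\ge-O(\sigma^5)(1+\sigma/2)^{-l}$. Those of $p$ are

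$$a_l+\sigma^4R^{-l}\sum_{j\le l}a_jR^j\ \ge\ R^{-l}\left[\sigma^4/2-O(\sigma^5)\right]>0.$$

Also $p(1)/p(0)\to32$.

Next write $x=e^{-y-i\varphi}$ with $y\ge0$, and let $q(x)=\mathrm{Re}[x/(1+x)^2]$. Then

$$-\partial_\varphi^2\ln|p|=m\,q(x)-(m-5)\,q\big(x/(1+\sigma)\big)+O(\sigma).\tag{16}$$

On $|x|=1$ we have $q(x)=|1+x|^{-2}\ge\frac14$ and $|q(x/(1+\sigma))|\le q(x)$. So (16) exceeds 1 there for small $\sigma$, which we now fix.

For small $y$ and small $\psi=\pi-\varphi$, we have $q(x)=(\psi^2-y^2)/(\psi^2+y^2)^2+O(1)$. Together with continuity away from $x=-1$, this shows that (16) is positive on $0\le\varphi\le\pi-2y$ when $y$ is small.

Take $Z(s)=p(e^{-\omega s})$ with $\omega$ small. The rate then increases strictly until $t=\pi/\omega-2\beta$, where it equals $4m/(5\beta)+O(\omega)$. These strict inequalities concern a compact set, so they survive truncating the series and approximating its coefficients by rationals. Clearing denominators gives integer degeneracies.

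The resulting finite Hamiltonian has $\eta\ge m/(2\hbar\beta)$ on all of $[\beta_0,2\beta_0]$, while $d<\ln33$ for every $L$. Since $m$ is arbitrary, the right side of (8) must grow with $L$.

## 4 Comparison with speed limits and other bounds

The Mandelstam–Tamm inequality [1] gives $|\gamma|\le(2\Delta E/\hbar)\sqrt{(1-S)/S}$. For the dimers, $S_{\beta,t_0}=(1-1/\cosh\xi)^N$, so this bound on $\eta$ grows exponentially with $N$. The scale in (12) is linear in $N$.

The bound of [5] holds for arbitrary Hamiltonians and reaches late times. It controls the value of the SFF outside a set of times, which may contain the inflection point. Equations (8) and (9) control the logarithmic derivative, and exclude temperatures instead of times.

Reference [6] uses a positive real part on a strip to bound the decay rate of a two-point function by a constant. Section 2.4 starts from the same property. Using a second Taylor coefficient and $S\le1$ supplies the extra factor in (11).

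Finally, estimates of the set where the logarithmic derivative of a polynomial is large go back to Macintyre and Fuchs [11], and their sharp form is due to Anderson and Eiderman [9]. Equation (9) is an application of that theorem, and Sec. 3.2 realizes its extremal behavior with Fisher zeros. The new ingredient behind (8) is the Lemma.

## 5 Conclusion

For every Hamiltonian, the early-time inflection exponent is at most of order $d/(\hbar\beta)$ at typical temperatures, with an optimal $1/K$ tail. The corresponding sharp scale for the maximal rate is larger by $\sqrt{\ln d}$. The extensive scaling conjectured in [4] is thus false at fixed temperature and true at typical temperatures within a time window. For the maximal rate it fails even in the latter sense.

The constant in (8) is large and we have not optimized it. We have not shown that the linear dependence on $L$ is optimal. The bounds concern individual Hamiltonians, and we leave ensemble-averaged form factors open.

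## Appendix A: Counting the Fisher zeros

Let $F$ be holomorphic with $|F|\le1$ on $\mathrm{Re}\,w>0$, and positive on the real axis. Let $T\ge1$ and $d=-\ln F(T)$. For Sec. 2.2, take $F(w)=Z(1+w)/Z(1)$ and $T=2L$.

The Blaschke factorization gives $-\ln|F|=u+\sum_\rho g(w,\rho)$. Here $u\ge0$ is harmonic, the sum runs over the zeros of $F$, and

$$\frac{2\,\mathrm{Re}\,w\,\mathrm{Re}\,\rho}{|w+\bar\rho|^2}\le g(w,\rho)=\ln\left|\frac{w+\bar\rho}{w-\rho}\right|\le\frac{2\,\mathrm{Re}\,w\,\mathrm{Re}\,\rho}{|w-\rho|^2}.\tag{S1}$$

Let $\mathcal R=[1,3]\times[-T,T]$ and $\mathcal R'=[\frac12,4]\times[-T-1,T+1]$. Let $P$ consist of the zeros in $\mathcal R'$. Each has $g(T,\rho)\ge1/(29T)$, so $n\le29Td$.

For $w\in\mathcal R$ and $\rho\notin\mathcal R'$, we have $|w-\rho|\ge\frac12$. Hence

$$|T+\bar\rho|\le5T+|w-\rho|\le11T|w-\rho|,$$

and (S1) gives $g(w,\rho)\le363\,T\,g(T,\rho)$. The same inequality for imaginary $\rho$ compares Poisson kernels, so the Herglotz representation gives $u(w)\le363\,T\,u(T)$.

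Thus $h=u+\sum_{\rho\notin P}g(\cdot,\rho)$ is at most $363\,Td$ on $\mathcal R$. It is non-negative and harmonic on the disk of radius $\frac12$ around each point of $\mathcal R$. Its first two derivatives on $\mathcal R$ are therefore $O(Td)$. Finally,

$$-\ln|F|=-\sum_{\rho\in P}\ln|w-\rho|+\Big(h+\sum_{\rho\in P}\ln|w+\bar\rho|\Big),$$

with $|w+\bar\rho|\ge1$ on $\mathcal R$. Differentiating in $t=\mathrm{Im}\,w$ proves (4) and (5).

For (13), take $t_*$ as the unit of time, $F(w)=Z(w-1)/Z(-1)$ and $T=1$. Then $\mathcal R$ covers $0\le\beta\le2t_*$, which contains $[\beta_0,2\beta_0]$, and $-\ln F(1)\le Wt_*$. The argument of Sec. 2.2 applies with $B=CWt_*$.

## Appendix B: Monotone fields of point charges

### B.1 Preliminary estimates

We use $|k(\zeta)|\le1/|\zeta|$ and $|k(\zeta)-k(\zeta')|\le|\zeta-\zeta'|/|\zeta\zeta'|$.

Given $\theta>0$, call the line $\mathrm{Re}\,z=x$ *sparse* if, for every $r>0$, at most $\theta r$ points of $P$ satisfy $|\mathrm{Re}\,\rho-x|\le r$. By the Hardy–Littlewood maximal inequality, the remaining $x$ have measure at most $4n/\theta$. For $z$ on a sparse line, integration by parts gives

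$$\sum_{|\rho-z|>r}\frac1{|\rho-z|^2}\le\frac{2\theta}r,\qquad \sum_{|\rho-z|\le r}\ln\frac r{|\rho-z|}\le\theta r.\tag{S2}$$

Define the averaged field

$$A_r(z)=\int_0^1V_P(z-iry)\,dy=\frac1r\sum_{\rho\in P}\ln\frac{|z-ir-\rho|}{|z-\rho|}.$$

*Comparison with truncated fields.* Let $z$ lie on a sparse line and let $|w-z|\le100r$. Form $P'$ from $P$ by deleting all points within $r/100$ of $w$, and any selection of the others within $100r$ of $w$. Then, for a numerical constant $C_1$,

$$|A_r(z)-V_{P'}(w)|\le C_1\theta.\tag{S3}$$

Indeed, a point with $|\rho-z|>200r$ belongs to $P'$, and its contributions to the two terms differ by at most $404r/|\rho-z|^2$. These differences sum to $O(\theta)$ by (S2). There are at most $200\theta r$ other points, and each contributes at most $100/r$ to $|V_{P'}(w)|$. Together they contribute at most $402\theta$ to $|A_r(z)|$, by the second part of (S2) at $z$ and at $z-ir$ with radius $201r$.

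Applying (S3) twice, with $w=z$ and the disk of radius $r$ deleted, gives

$$|A_r(z)-A_{r'}(z')|\le2C_1\theta\tag{S4}$$

whenever $z,z'$ lie on sparse lines, $|z-z'|\le100r$ and $r\le r'\le100r$.

*Localization.* Every open set $U\ne\mathbb C$ is a countable union of closed axis-parallel squares $Q$, of sides $\ell_Q$, such that

$$12\,\ell_Q\le\mathrm{dist}(z,\mathbb C\setminus U)\le100\,\ell_Q\qquad(z\in Q).\tag{S5}$$

The concentric dilates $4Q$ lie in $U$ and overlap at most $N_0$ times, where $N_0$ is a numerical constant. To obtain these squares, cut each square of the Whitney decomposition [12, Ch. VI] into $10\times10$ equal parts.

Let $P_Q=P\cap4Q$ have $n_Q$ points. For $z\in Q$ on a sparse line,

$$\begin{aligned}|V_P(z)-V_{P_Q}(z)-A_{\ell_Q}(z)|&\le C_1\theta,\\ |\partial_tV_P-\partial_tV_{P_Q}|&\le4\theta/\ell_Q\quad\text{on }[z-i\ell_Q,z].\end{aligned}\tag{S6}$$

The first line is (S3) with $P'=P\setminus P_Q$. The second follows from (S2), because points outside $4Q$ are farther than $\ell_Q/2$ from the segment.

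### B.2 Proof of the Lemma

The idea is that internal forces cancel, so only a small fraction of the charges can sit where the field has reached $\lambda/2$. These few charges must produce the rest of the rise, which allows an induction.

Set

$$\delta=\frac1{96N_0},\qquad \epsilon=\frac{\delta}{32+2C_1},\qquad M=\frac8\epsilon,\qquad \theta=\epsilon\lambda.$$

The errors in (S3) and (S4) are then at most $\delta\lambda$, and $4\theta\le\delta\lambda/8$.

We use induction on $n$, for all $\lambda$ and $\ell$ at once. If $n=0$, then $E$ is empty. If $n\ge\theta\ell$, then $|E|\le\ell\le Mn/\lambda$. So assume $0<n<\theta\ell$.

Discard the non-sparse lines, which have measure at most $Mn/(2\lambda)$. On each remaining line choose a point satisfying (6). Call the set of these points $\mathcal T$; we may assume it is non-empty.

*Step 1: the averages are almost monotone.* Let $z\in\mathcal T$. For $r\ge\ell$, Eq. (S3) gives $|A_r(z)|\le C_1\theta+n/r\le\delta\lambda$. For $r\le r'\le\ell$, Eq. (6) gives $A_r(z)\ge A_{r'}(z)-\delta\lambda$. Combining these,

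$$A_r(z)\ge-2\delta\lambda,\qquad A_r(z)\ge A_{r'}(z)-3\delta\lambda\qquad(0<r\le r').\tag{S7}$$

As $r\to0$, $A_r(z)$ tends to $V_P(z)\ge\lambda$. By continuity there is $r(z)\in(0,\ell)$ with $A_{r(z)}(z)=\lambda/2$. Let $U$ be the union of the open disks with centers $z\in\mathcal T$ and radii $r(z)$. Let $n'$ be the number of points of $P$ in $U$.

*Step 2: few charges lie in $U$.* Put $\Phi(\rho)=\mathrm{dist}(\rho,\mathcal T)$. This function is 1-Lipschitz, and sparseness gives $\Phi\ge1/\theta$ on $P$. For $\rho\in P$ define

$$Y(\rho)=\sum_{\substack{\rho'\in P\\ |\rho'-\rho|>(\Phi(\rho)+\Phi(\rho'))/2}}k(\rho'-\rho).$$

Such position-dependent cutoffs are borrowed from the suppressed kernels of Nazarov, Treil and Volberg [13]. The cutoff is symmetric and $k$ is odd, so $\sum_\rho Y(\rho)=0$.

The sum defining $Y(\rho)$ omits all points within $\Phi(\rho)/2$ of $\rho$ and none beyond $2\Phi(\rho)$. Choose $z\in\mathcal T$ with $|\rho-z|\le2\Phi(\rho)$. By (S3) and (S7),

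$$Y(\rho)\ge A_{\Phi(\rho)}(z)-\delta\lambda\ge-3\delta\lambda.$$

Suppose in addition that $\rho\in U$, so that $|\rho-z_1|<r_1=r(z_1)$ for some $z_1\in\mathcal T$. Then $\Phi(\rho)<r_1$ and $|z-z_1|\le3r_1$. By (S7) and (S4),

$$Y(\rho)\ge A_{r_1}(z)-4\delta\lambda\ge A_{r_1}(z_1)-5\delta\lambda=(\tfrac12-5\delta)\lambda.$$

Summing over $P$ gives $0\ge(\frac12-5\delta)n'-3\delta(n-n')$. Hence $n'\le12\delta n$.

*Step 3: induction.* Cover $U$ by the squares (S5). By Step 2,

$$\sum_Qn_Q\le N_0n'\le n/8.$$

The set $U$ lies in a vertical strip of width $3\ell$, so $\ell_Q\le\ell/8$. For $z\in\mathcal T\cap Q$, we have $r(z)\le100\ell_Q$. Then (S4) and (S7) give

$$A_{\ell_Q}(z)\le A_{100\ell_Q}(z)+\delta\lambda\le\lambda/2+4\delta\lambda.$$

Inserting this and (6) into (S6), we obtain

$$V_{P_Q}(z)\ge\frac\lambda4,\qquad \partial_tV_{P_Q}\ge-\frac{\delta\lambda}{4\ell_Q}\ \text{ on }[z-i\ell_Q,z].\tag{S8}$$

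This is hypothesis (6) for $P_Q$, with parameters $\lambda/4$ and $\ell_Q$. Since $n_Q<n$, the projection of $\mathcal T\cap Q$ has measure at most $4Mn_Q/\lambda$. The sum over $Q$ is at most $Mn/(2\lambda)$. Adding the discarded lines gives $|E|\le Mn/\lambda$. ∎

### B.3 Points close to the real axis

It remains to treat the points $z=\beta+it$ in (7) with $t<1$. Discard the non-sparse lines, with $\theta=\epsilon\lambda$, and cover the upper half-plane by the squares (S5). If $z\in Q$, then $12\ell_Q\le t\le100\ell_Q$. In particular $\ell_Q<1$ and $[z-i\ell_Q,z]\subset[\beta,z]$.

Apply (S3) with $r=\ell_Q$ and $w=\beta$, deleting the disk of radius $\ell_Q$ around $\beta$. The remaining zeros are symmetric under conjugation, so $V_{P'}(\beta)=0$. Hence $|A_{\ell_Q}(z)|\le C_1\theta$.

Equations (7) and (S6) now give (S8). By the Lemma, these values of $\beta$ have measure at most $4n/\theta+4MN_0n/\lambda\le Cn/\lambda$. This completes the proof of (8).

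## Appendix C: Zeros on a Cantor set

We give a direct construction for the field component needed in Sec. 3.2. It uses the standard four-corner Cantor set; compare the sharpness constructions in [9, 10].

Let $N=4^g$, and let $P$ consist of the points

$$\zeta_\alpha=\sum_{j=1}^g4^{-j}\alpha_j,\qquad \alpha_j\in\{0,\ 1+2i,\ 2-i,\ 3+i\}.$$

The four digits are the corners of a square of side $\sqrt5$. The real parts of the $\zeta_\alpha$ are $0,1/N,\dots,(N-1)/N$, each occurring once. If two words first differ at position $j$, the corresponding points are at a distance between $4^{-j}$ and $5\cdot4^{-j}$.

For a uniformly random word, put $f(\alpha)=N^{-1}\sum_{\alpha'\ne\alpha}k(\zeta_{\alpha'}-\zeta_\alpha)$. Since $k$ is odd, $\mathbb Ef=0$.

*Upper moments.* Let $f_j$ collect the $3\cdot4^{g-j}$ words that first differ from $\alpha$ at position $j$. Then $|f_j|\le3$, and $f_j$ does not depend on $\alpha_1,\dots,\alpha_{j-1}$. Changing $\alpha_l$ with $l>j$ changes $f_j$ by at most $C4^{j-l}$. So changing one digit changes $f$ by at most $C$. The bounded differences inequality [14] bounds the probability of $|f|>y$ by $2e^{-cy^2/g}$. Hence $\mathbb Ef^2\le Cg$ and $\mathbb Ef^4\le Cg^2$.

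*Lower moment.* For three distinct points with circumradius $R$,

$$\sum_{\rm cyclic}k(z_2-z_1)\,k(z_3-z_1)=\frac1{4R^2}.$$

This follows from Melnikov's identity [15], $\sum_{\rm cyclic}\mathrm{Re}\,[(z_2-z_1)\overline{(z_3-z_1)}]^{-1}=1/(2R^2)$, together with $\sum_{\rm cyclic}[(z_2-z_1)(z_3-z_1)]^{-1}=0$. Expanding the square therefore gives

$$\mathbb Ef^2\ge\frac1{2N^3}\sum_{\text{unordered triples}}R^{-2}.$$

There are $N^34^{-2j}$ triples whose words agree before position $j$ and have three different digits there. Measure lengths in units of $\sqrt5\,4^{-j}$, along the sides of the digit square. Two sides of such a triangle then form a matrix with diagonal entries at least $\frac23$ and off-diagonal entries at most $\frac13$ in modulus. The area is at least $\frac16$ in these units, so $R\le C4^{-j}$. Each $j$ thus contributes at least $c$, and $\mathbb Ef^2\ge cg$.

*Conclusion.* Hölder's inequality now gives $\mathbb E\max(f,0)=\frac12\mathbb E|f|\ge c\sqrt g$. By the Paley–Zygmund inequality, $f\ge c\sqrt g$ for at least $cN$ words.

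For such a word, take $z=\zeta_\alpha+y$ with $0<y<1/(2N)$. The point $\zeta_\alpha$ contributes $k(-y)=0$ to $V_P(z)$. The other terms differ in total from $Nf(\alpha)$ by at most $N^{-1}\sum_{\alpha'\ne\alpha}|\zeta_{\alpha'}-\zeta_\alpha|^{-2}\le4N$. So $V_P(z)\ge cN\sqrt g$ for large $g$.

These segments have disjoint projections, of total length at least $c$. A fixed dilation and translation places the configuration inside $D$ and changes only the constants.
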